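\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[UKenglish]{babel}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Ls}{\mathcal L_s}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Op}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Norm attaining multilinear maps with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the norm attaining symmetric $N$-linear maps from a real or complex Banach space with the Radon--Nikod\'ym property into an arbitrary Banach space are dense. In fact, the typical symmetric map attains its norm strongly, at an $N$-tuple which is unique up to order and unimodular factors. No approximation property is needed. The proof rests on a variational principle whose perturbations can be taken in any closed space of multilinear maps that is stable under linear changes of variable. It therefore applies also to alternating maps, to Hermitian forms and to the numerical radius. Finally, we show that for each fixed $N$ the density of norm attaining symmetric maps under all renormings characterises the Radon--Nikod\'ym property.
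\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The existence of maxima after a small perturbation is one of the main uses of the Radon--Nikod\'ym property (RNP). Following the work of Lindenstrauss~\cite{L63} on operator versions of the Bishop--Phelps theorem, Bourgain~\cite{B77} proved that the norm attaining operators from a space with the RNP into any Banach space are dense, and Stegall~\cite{S78} turned this result into a variational principle. We refer to~\cite{B83} for the RNP and to the survey~\cite{A06} for norm attaining maps.

There is no Bishop--Phelps theorem for bilinear forms on general Banach spaces~\cite{AAP96}. Under the RNP, density was obtained for multilinear forms by Aron, Finet and Werner~\cite{AFW95}, and for homogeneous polynomials by Choi and Kim~\cite{CK96}. These results do not cover \emph{symmetric} multilinear maps. The norm of such a map is in general larger than that of its polynomial, and the perturbations used for multilinear forms, which treat each variable separately, destroy the symmetry. One cannot just symmetrise them, because there may be no symmetric form which peaks at a prescribed tuple. For instance, Carando and Rodr\'iguez~\cite{CR19} showed that, for $N\geq3$, a nonzero symmetric $N$-linear form on a complex Hilbert space can attain its norm only at collinear vectors.

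As far as we know, the symmetric case has remained open even for reflexive spaces. The closest result is due to Carando, Lassalle and Mazzitelli~\cite[Theorem 3.1]{CLM15}. They proved that the symmetric maps whose Arens extensions attain the norm are dense, provided that the dual of the domain is separable and has the approximation property, and that the range is a dual space or has property $(\beta)$. For those ranges, this solves the problem on separable reflexive spaces with the approximation property. We solve it on all spaces with the RNP and for all ranges.

Let $\Ls(^NX;Y)$ be the space of bounded symmetric $N$-linear maps from $X^N$ to $Y$, with the norm $\norm{A}=\sup\{\norm{A(x)}:x\in B_X^N\}$. A sequence $(x^k)\subset B_X^N$ is \emph{maximising} for $A$ if $\norm{A(x^k)}\to\norm{A}$. The number $\norm{A(x)}$ does not change if the entries of $x=(x_1,\dotsc,x_N)$ are permuted or multiplied by unimodular scalars. Thus the natural way to compare tuples is the pseudometric
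\[ \rho(x,z)=\min_{\sigma,\theta}\,\max_{1\leq i\leq N}\norm{x_i-\theta_iz_{\sigma(i)}}, \]
where $\sigma$ runs over the permutations of $\{1,\dotsc,N\}$ and $|\theta_1|=\dots=|\theta_N|=1$.

\begin{definition}
A map $A\in\Ls(^NX;Y)$ \emph{attains its norm strongly} if there is $z\in B_X^N$ such that $\rho(x^k,z)\to0$ for every maximising sequence $(x^k)$.
\end{definition}

In that case $\norm{A(z)}=\norm{A}$. Our main result is the following.

\begin{theorem}\label{th:sym}
Let $X$ be a Banach space with the RNP, let $Y$ be a Banach space and let $N\geq1$. Then the maps which attain their norm strongly form a residual subset of $\Ls(^NX;Y)$. In particular, the norm attaining symmetric $N$-linear maps are dense.
\end{theorem}

For the existence of maxima, the only feature of symmetry that we use is that it survives a linear change of variable. Given a map $A$ on $X^N$ and an operator $T$ on $X$, write $(A\circ T)(x)=A(Tx_1,\dotsc,Tx_N)$. In order to include sesquilinear forms, the next definition only requires multilinearity over the reals.

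\begin{definition}
An \emph{invariant space} is a closed real subspace $\M$ of the space of bounded real-$N$-linear maps from $X^N$ to $Y$ such that $A\circ T\in\M$ for every $A\in\M$ and every bounded linear operator $T\colon X\to X$.
\end{definition}

For complex $X$ the operators $T$ are understood to be complex-linear. The symmetric maps, the alternating maps and the Hermitian forms are invariant spaces. So are the maps which satisfy any given family of identities $\sum_\sigma c_\sigma A(x_{\sigma(1)},\dotsc,x_{\sigma(N)})=0$, and the compact or the weakly compact maps within any of these classes.

\begin{theorem}\label{th:inv}
Let $X$ be a Banach space with the RNP and let $\M\neq\{0\}$ be an invariant space. Then there is a dense $\mathcal G_\delta$ subset of $\M$ such that every maximising sequence for any of its elements has a norm convergent subsequence. In particular, the norm attaining maps are residual in $\M$.
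\end{theorem}

Some hypothesis on $\M$ is needed, as shown by the line spanned by the form $\sum_n(1-1/n)a_nb_n$ on $\ell_2$. Theorem~\ref{th:inv} is a particular case of a variational principle, Theorem~\ref{th:var}. The idea is that a perturbation within $\M$ cannot control an individual vector $x_i$, but it does control certain linear combinations of $x_1,\dotsc,x_N$. All these combinations lie in a space of dimension at most $N$, and this will allow us to control all of them in finitely many steps.

The same principle applies to the \emph{numerical radius} of a multilinear map $A\colon X^N\to X$, defined in~\cite{CK96} as the supremum of $|x^*(A(x))|$ over all $x\in B_X^N$ and $x^*\in B_{X^*}$ with $x^*(x_1)=\dots=x^*(x_N)=1$. For $N=1$, the density in the next statement is due to Acosta and Pay\'a~\cite{AP93}.

\begin{corollary}\label{cor:nr}
If $X$ has the RNP, then the maps which attain their numerical radius are residual in $\Ls(^NX;X)$.
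\end{corollary}

Finally, the RNP cannot be replaced in Theorem~\ref{th:sym} by any weaker isomorphic property. For $N=1$ this goes back to Bourgain~\cite{B77} and Huff~\cite{H80}.

\begin{theorem}\label{th:char}
Let $X$ be a Banach space and fix $N\geq1$. Then the following are equivalent:
\begin{enumerate}[(i)]
\item the space $X$ has the RNP;
\item the norm attaining maps are dense in $\Ls(^NX_1;Y)$ for every $X_1$ isomorphic to $X$ and every Banach space $Y$;
\item the norm attaining maps are dense in $\Ls(^NX_1;Y)$ whenever both $X_1$ and $Y$ are isomorphic to $X$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:2} deals with slices determined by an abstract space of perturbations. In Section~\ref{sec:3} we prove the variational principle and deduce Theorem~\ref{th:inv} and Corollary~\ref{cor:nr}. Section~\ref{sec:4} contains the proof of Theorem~\ref{th:sym}, and Section~\ref{sec:5} that of Theorem~\ref{th:char}. The spaces $X$ and $Y$ are always nonzero Banach spaces over the same field $\K$, which is $\R$ or $\mathbb C$.

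We will use the Bourgain--Phelps theorem in the following form~\cite[Theorem 3.5.4]{B83}: if $K$ is a nonempty bounded closed convex set with the RNP in a real Banach space, then the functionals which strongly expose $K$ are dense in the dual.

\section{Slices and admissible maps}\label{sec:2}

In this section $E$ is a real Banach space, $S$ is a nonempty set and $\varphi\colon S\to\R$ is a bounded function. We assume that a functional $\hat s\in B_{E^*}$ has been assigned to each $s\in S$. For $A\in E$ and $t>0$ we put
\[ h_A(s)=\varphi(s)+\hat s(A),\qquad \Sigma(A,t)=\{s\in S: h_A(s)>\sup h_A-t\}, \]
and we call $\Sigma(A,t)$ a \emph{slice}. Slices are nonempty. For $D\subset S$, let
\[ \Op(D)=\{A\in E:\Sigma(A,t)\subset D\text{ for some }t>0\}. \]

\begin{lemma}\label{lemma:open}
For any $D,D'\subset S$, the set $\Op(D)$ is open and $\Op(D\cap D')=\Op(D)\cap\Op(D')$.
\end{lemma}

\begin{proof}
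If $\norm{B-A}\leq t/4$, then $|h_B-h_A|\leq t/4$ on $S$, and so $\Sigma(B,t/2)\subset\Sigma(A,t)$. This gives the first statement. The second one holds because the slices $\Sigma(A,t)$ shrink as $t$ decreases.
\end{proof}

We now single out the maps which can be controlled by perturbations in $E$.

\begin{definition}
A map $v\colon S\to X$ is \emph{admissible} if $v(S)$ is contained in a bounded closed convex set with the RNP, and there is a bounded real-linear operator $L_v\colon X^*\to E$ such that
\[ \hat s(L_vf)=\re f(v(s))\qquad\text{for all } s\in S,\ f\in X^*. \]
\end{definition}

Finitely many admissible maps have small oscillation on a common slice. This is a variant, with the perturbations confined to $E$, of the corresponding fact for dentable maps proved by Garc\'ia-Lirola and Raja~\cite[Theorem 2.7 and Corollary 2.8]{GR18}.

\begin{lemma}\label{lemma:osc}
Let $v_1,\dotsc,v_k$ be admissible maps, let $\eta>0$ and let $U\subset E$ be a nonempty open set. Then there is $D\subset S$ such that $U\cap\Op(D)\neq\emptyset$ and $\diam(v_i(D))<\eta$ for $i=1,\dotsc,k$.
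\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:open} and induction, it suffices to consider a single map $v$. Fix $A\in U$ and let
\[ K=\overline{\conv}\{(v(s),h_A(s)):s\in S\}\subset X\times\R. \]
The set $K$ has the RNP, since it lies in the product of a set with the RNP and a compact interval. Hence it is strongly exposed by functionals arbitrarily close to $(x,r)\mapsto r$. Dividing by the coefficient of $r$, we find $f\in X^*$ such that $(x,r)\mapsto\re f(x)+r$ strongly exposes $K$, and so small that $B=A+L_vf$ belongs to $U$.

We have $h_B(s)=\re f(v(s))+h_A(s)$. Therefore $s\mapsto(v(s),h_A(s))$ sends $\Sigma(B,t)$ into the slice of $K$ of depth $t$ determined by that functional. So $D=\Sigma(B,t)$ is as required when $t$ is small.
\end{proof}

Our next aim is to control an infinite family $\V$ of admissible maps. We say that $\V$ is \emph{uniformly precompact} if $\sup_{v\in\V}\norm{L_v}<\infty$ and for every $\eta>0$ there is $r\in\mathbb N$ with the following property: for each $s\in S$, the set $\{v(s):v\in\V\}$ contains at most $r$ points at mutual distances greater than $\eta$. Note that the union of these sets over $s$ need not be relatively compact.

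\begin{theorem}\label{th:family}
Let $\V$ be a uniformly precompact family of admissible maps and let $\varepsilon>0$. Let $G$ be the set of those $A\in E$ for which there are $t>0$ and a finite-dimensional subspace $F\subset X$ such that
\[ \dist(v(s),F)\leq\varepsilon\qquad\text{for all } v\in\V,\ s\in\Sigma(A,t). \]
Then $G$ is open and dense in $E$.
\end{theorem}

\begin{proof}
The set $G$ is a union of sets of the form $\Op(D)$, so it is open. Let $U\subset E$ be nonempty and open, and let $M>0$ be a bound for the norms of the operators $L_v$. Call a list $v_1,\dotsc,v_k\in\V$ \emph{separated} if there is $D\subset S$ such that $U\cap\Op(D)\neq\emptyset$ and
\[ \norm{v_i(s)-v_j(s)}>\varepsilon/4\qquad\text{for all } s\in D \text{ and } i\neq j. \]
The empty list is separated, with $D=S$. Since $D$ is always nonempty, uniform precompactness bounds the length of separated lists. Choose one of maximal length $k$, together with its set $D$. Applying Lemma~\ref{lemma:osc} to the open set $U\cap\Op(D)$ and intersecting, we may assume that $\diam(v_i(D))<\varepsilon/4$ for every $i$.

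Fix $s_1\in D$ and put $F=\spn\{v_1(s_1),\dotsc,v_k(s_1)\}$. Take $A\in U\cap\Op(D)$ and $\lambda>0$ such that $A+\lambda B\in U\cap\Op(D)$ whenever $\norm{B}\leq M$. We claim that $F$ and $t=\lambda\varepsilon/4$ witness that $A\in G$.

Otherwise, there are $s_0\in\Sigma(A,t)$ and $v\in\V$ with $\dist(v(s_0),F)>\varepsilon$. Take $f\in X^*$ of norm one which vanishes on $F$ and satisfies $\re f(v(s_0))>\varepsilon$, and let $B=L_vf$. For $s\in\Sigma(A+\lambda B,t)$ we have
\[ h_A(s)+\lambda\hat s(B)>h_A(s_0)+\lambda\hat s_0(B)-t>\sup h_A+\lambda\varepsilon-2t, \]
and hence $\re f(v(s))=\hat s(B)>\varepsilon/2$. Put $D'=D\cap\Sigma(A+\lambda B,t)$. Then $A+\lambda B\in U\cap\Op(D')$. Moreover, for $s\in D'$ and $i\leq k$,
\[ \norm{v(s)-v_i(s)}\geq\re f(v(s))-|f(v_i(s)-v_i(s_1))|>\varepsilon/2-\varepsilon/4=\varepsilon/4. \]
Thus $v_1,\dotsc,v_k,v$ is a separated list, contrary to the choice of $k$. This proves the claim, and so $G\cap U\neq\emptyset$.
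\end{proof}

\section{A variational principle for invariant spaces}\label{sec:3}

Let $\M$ be an invariant space of maps from $X^N$ to $Y$, and let $C\subset B_X$ be a closed absolutely convex set with the RNP. In this section the space $X$ itself need not have the RNP. Fix a nonempty set $S\subset C^N\times B_{Y^*}$ and a bounded function $\varphi\colon S\to\R$. We use the notation of Section~\ref{sec:2} with $E=\M$ and
\[ \hat s(A)=\re y^*(A(x))\qquad\text{for } s=(x,y^*)\in S. \]
In particular, $\norm{\hat s}$ denotes the norm of $\hat s$ in $\M^*$.

Admissible maps are obtained by differentiating along rank-one changes of variable. For $f\in X^*$ and $e\in X$, let $f\otimes e$ be the operator $u\mapsto f(u)e$. Substitutions of this kind are also used by Falc\'o~\cite{F26}, in his recent proof of the Lindenstrauss theorem for homogeneous polynomials.

\begin{lemma}\label{lemma:adm}
Let $B\in\M$ and $e\in X$ have norm at most one, and let $T$ be an operator on $X$ with $\norm{T}\leq R$. Then there is an admissible map $v=v_{B,T,e}$ such that $\norm{L_v}\leq NR^{N-1}$ and, for all $s=(x,y^*)\in S$ and $f\in X^*$,
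\begin{enumerate}[(a)]
\item $v(s)\in NR^{N-1}C\cap\spn\{x_1,\dotsc,x_N\}$;
\item $\re f(v(s))=\frac{d}{d\tau}\big|_{\tau=0}\,\hat s\big(B\circ(T+\tau f\otimes e)\big)$, where $\tau$ is real.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\tau\mapsto B\circ(T+\tau f\otimes e)$ is a polynomial with values in $\M$. So its derivative at $0$, which we call $Lf$, belongs to $\M$. Explicitly,
\[ (Lf)(x)=\sum_{j=1}^N B(Tx_1,\dotsc,Tx_{j-1},f(x_j)e,Tx_{j+1},\dotsc,Tx_N). \]
Hence $L\colon X^*\to\M$ is real-linear and $\norm{L}\leq NR^{N-1}$.

Given $s=(x,y^*)$ and $j$, the real-linear function on $\K$
\[ \zeta\mapsto\re y^*\big(B(Tx_1,\dotsc,Tx_{j-1},\zeta e,Tx_{j+1},\dotsc,Tx_N)\big) \]
has the form $\zeta\mapsto\re(c_j(s)\zeta)$, with $c_j(s)\in\K$ and $|c_j(s)|\leq R^{N-1}$. Define $v(s)=\sum_{j}c_j(s)x_j$. Then (a) holds because $C$ is absolutely convex. Moreover $\hat s(Lf)=\re f(v(s))$, so $v$ is admissible with $L_v=L$, and (b) holds.
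\end{proof}

For $0<\gamma\leq1$, let $\V_\gamma$ be the family of all the maps $v_{B,T,e}$ with $\norm{B}\leq1$, $\norm{e}\leq1$ and $\norm{T}\leq2/\gamma$. Put $M=N(2/\gamma)^{N-1}$. For each $s$, the set $\{v(s):v\in\V_\gamma\}$ lies in the ball of radius $M$ of a subspace of real dimension at most $2N$. By comparison of volumes, it contains at most $(1+2M/\eta)^{2N}$ points at mutual distances greater than $\eta$. Hence $\V_\gamma$ is uniformly precompact. The next lemma shows that this family detects each of the vectors $x_i$.

\begin{lemma}\label{lemma:detect}
Let $s=(x,y^*)\in S$ satisfy $\norm{\hat s}>\gamma$, and let $F$ be a closed subspace of $X$. If $\dist(x_i,F)>\gamma$ for some $i$, then $\dist(v(s),F)>\gamma^2$ for some $v\in\V_\gamma$.
\end{lemma}

\begin{proof}
Take $B\in\M$ with $\norm{B}\leq1$ and $\hat s(B)>\gamma$. Take also $f\in X^*$ vanishing on $F$, with $f(x_i)=1$ and $\norm{f}<1/\gamma$. For $\lambda\in[0,1]$ put
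\[ T_\lambda=I-\lambda f\otimes x_i,\qquad p(\lambda)=\hat s(B\circ T_\lambda). \]
Then $\norm{T_\lambda}\leq2/\gamma$ and $p(0)>\gamma$. Since $T_1x_i=0$ and $B$ is multilinear, $p(1)=0$. By the mean value theorem, $-p'(\lambda)>\gamma$ for some $\lambda\in(0,1)$. Let $v=v_{B,T_\lambda,x_i}\in\V_\gamma$. Lemma~\ref{lemma:adm}(b) gives $\re f(v(s))=-p'(\lambda)>\gamma$, and therefore $\dist(v(s),F)>\gamma/\norm{f}>\gamma^2$.
\end{proof}

\begin{theorem}\label{th:var}
There is a dense $\mathcal G_\delta$ set $G\subset\M$ such that every $A\in G$ has the following properties.
\begin{enumerate}[(a)]
\item If $s_k=(x^k,y_k^*)\in S$ satisfy $h_A(s_k)\to\sup h_A$ and $\inf_k\norm{\hat s_k}>0$, then $(x^k)$ has a norm convergent subsequence.
\item Assume that $S$ is closed and $\varphi$ is upper semicontinuous for the product of the norm topology of $X^N$ and the weak$^*$ topology of $B_{Y^*}$. If $\sup h_A>\sup\varphi$, then $h_A$ attains its supremum on $S$.
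\end{enumerate}
\end{theorem}

\begin{proof}
Let $G_n$ be the dense open set given by Theorem~\ref{th:family} for the family $\V_{1/n}$ and $\varepsilon=1/n^2$. By Baire's theorem, $G=\bigcap_nG_n$ is dense.

Let $A\in G$ and let $(s_k)$ be as in (a). Fix $n$ with $1/n<\inf_k\norm{\hat s_k}$, and let $t$ and $F$ witness that $A\in G_n$. For large $k$ we have $s_k\in\Sigma(A,t)$, so Lemma~\ref{lemma:detect} gives $\dist(x_i^k,F)\leq1/n$ for all $i$. Since $n$ can be arbitrarily large and the sequences $(x_i^k)_k$ are bounded, they are totally bounded. This proves (a).

For (b), take $s_k\in S$ with $h_A(s_k)\to\sup h_A$. Then
\[ \liminf_k\hat s_k(A)\geq\sup h_A-\sup\varphi>0, \]
so (a) applies to a tail of the sequence. Passing to a subsequence, we may assume that $x^k\to x$ in norm. If $y^*$ is a weak$^*$ cluster point of $(y_k^*)$, then $s=(x,y^*)$ is a cluster point of $(s_k)$, and so $s\in S$. The function $(x,y^*)\mapsto\re y^*(A(x))$ is continuous on $C^N\times B_{Y^*}$ for the product topology. Thus $h_A$ is upper semicontinuous and $h_A(s)=\sup h_A$.
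\end{proof}

Two of the results stated in the introduction follow by choosing the set $S$.

\begin{proof}[Proof of Theorem~\ref{th:inv}]
Take $C=B_X$, $S=B_X^N\times B_{Y^*}$ and $\varphi=0$, so that $\sup h_A=\norm{A}$. The set $G\setminus\{0\}$ is a dense $\mathcal G_\delta$ subset of $\M$. Let $A$ belong to it and let $(x^k)$ be maximising for $A$. Choose $y_k^*\in B_{Y^*}$ with $y_k^*(A(x^k))=\norm{A(x^k)}$ and put $s_k=(x^k,y_k^*)$. Then $h_A(s_k)\to\norm{A}$ and $\norm{\hat s_k}\geq\norm{A(x^k)}/\norm{A}\to1$. By Theorem~\ref{th:var}(a), the sequence $(x^k)$ has a convergent subsequence, and $A$ attains its norm at the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nr}]
Take $\M=\Ls(^NX;X)$, $C=B_X$, $\varphi=0$ and
\[ S=\{(x,y^*)\in B_X^N\times B_{X^*}: y^*(x_1)=\dots=y^*(x_N),\ |y^*(x_1)|=1\}. \]
This set is nonempty and closed for the product of the norm and weak$^*$ topologies, and $\sup h_A$ is the numerical radius of $A$. If that number is zero, it is trivially attained. If it is positive and $A\in G$, it is attained by Theorem~\ref{th:var}(b).
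\end{proof}

\section{Strong attainment for symmetric maps}\label{sec:4}

It remains to pass from compactness to uniqueness of the maximising tuples. For $x\in X^N$, let $\delta_x\in\Ls(^NX;\K)^*$ be the evaluation at $x$. The map $x\mapsto\delta_x$ is bounded, symmetric and $N$-linear, and $\delta_x\neq0$ if all the $x_i$ are nonzero.

\begin{lemma}\label{lemma:peak}
Let $P\subset S_X^N$ be a nonempty norm compact set which is stable under multiplication of the first entry by unimodular scalars. Then there are $z\in P$ and $g\in\Ls(^NX;\K)$ such that $g(z)=1$, and $|g(x)|<1$ for every $x\in P$ with $\rho(x,z)>0$.
\end{lemma}

\begin{proof}
The set $K=\overline{\conv}\{\delta_x:x\in P\}$ is norm compact, balanced and different from $\{0\}$. Compact convex sets have the RNP, so there is a functional $\Phi$ such that $\re\Phi$ exposes $K$. Since $P$ is compact, the exposed point is $\delta_z$ for some $z\in P$. As $K$ is balanced and is not a singleton, we may normalise $\Phi$ so that $\Phi(\delta_z)=1=\max_K|\Phi|$. Put $g(x)=\Phi(\delta_x)$.

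Suppose that $x\in P$ and $|g(x)|=1$. Then $\theta g(x)=1$ for some unimodular $\theta$, and hence $\theta\delta_x=\delta_z$. Evaluating at the symmetric forms $u\mapsto f(u_1)\dotsm f(u_N)$, we get
\[ \theta f(x_1)\dotsm f(x_N)=f(z_1)\dotsm f(z_N)\qquad\text{for all } f\in X^*. \]
This is an identity between products of nonzero linear forms on the dual of the finite-dimensional space spanned by the entries of $x$ and $z$. By unique factorisation of polynomials, there are a permutation $\sigma$ and scalars $\theta_i$ with $x_i=\theta_iz_{\sigma(i)}$. All these vectors have norm one, so $|\theta_i|=1$ and $\rho(x,z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
Let $G\subset\Ls(^NX;Y)\setminus\{0\}$ be a dense $\mathcal G_\delta$ set as in Theorem~\ref{th:inv}. For $\varepsilon>0$, let $V_\varepsilon$ consist of the maps $A$ such that, for some $t>0$, the set
\[ \{x\in B_X^N:\norm{A(x)}>\norm{A}-t\} \]
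has $\rho$-diameter less than $\varepsilon$. The argument of Lemma~\ref{lemma:open} shows that $V_\varepsilon$ is open. To see that it is dense, it suffices to approximate a map $A\in G$. Since $V_\varepsilon$ and the property given by Theorem~\ref{th:inv} are stable under positive multiples, we may assume that $\norm{A}=1$.

The set $P=\{x\in B_X^N:\norm{A(x)}=1\}$ is nonempty and compact, and it is contained in $S_X^N$. Let $z$ and $g$ be given by Lemma~\ref{lemma:peak}. For $\lambda>0$ define $A_\lambda\in\Ls(^NX;Y)$ by
\[ A_\lambda(x)=A(x)+\lambda g(x)A(z). \]
Then $\norm{A_\lambda}\geq\norm{A_\lambda(z)}=1+\lambda$. Let $D_\lambda=\{x\in B_X^N:\norm{A_\lambda(x)}>\norm{A_\lambda}-\lambda^2\}$. Every $x\in D_\lambda$ satisfies $\norm{A(x)}+\lambda|g(x)|>1+\lambda-\lambda^2$, and consequently
\[ |g(x)|>1-\lambda,\qquad\norm{A(x)}>1-\lambda^2-\lambda\norm{g}. \]
We claim that $\rho(x,z)<\varepsilon/3$ on $D_\lambda$ for all small $\lambda$. If not, take $\lambda_k\to0$ and $x^k\in D_{\lambda_k}$ with $\rho(x^k,z)\geq\varepsilon/3$. The sequence $(x^k)$ is maximising for $A$, so a subsequence converges to some $x\in P$. Then $|g(x)|\geq1$ and $\rho(x,z)\geq\varepsilon/3$, which contradicts the choice of $g$. Hence $A_\lambda\in V_\varepsilon$ for all small $\lambda$, and $V_\varepsilon$ is dense.

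Finally, let $A$ belong to the dense $\mathcal G_\delta$ set $G\cap\bigcap_nV_{1/n}$. It attains its norm at some $z$ because $A\in G$. Since $A\in V_{1/n}$ for every $n$, any maximising sequence satisfies $\rho(x^k,z)\to0$.
\end{proof}

The theorem has a linear reformulation. Recall that a Banach space has \emph{property A} of Lindenstrauss if the norm attaining operators from it into every Banach space are dense. Let $Z_N(X)$ be the closed linear span of $\{\delta_x:x\in X^N\}$ in $\Ls(^NX;\K)^*$.

\begin{corollary}
If $X$ has the RNP, then $Z_N(X)$ has property A for every $N$.
\end{corollary}

\begin{proof}
The formula $A(x)=T\delta_x$ identifies the operators $T\colon Z_N(X)\to Y$ isometrically with the maps $A\in\Ls(^NX;Y)$, as one sees by composing with functionals on $Y$. If $A$ attains its norm at $x$, then $T$ attains its norm at $\delta_x$.
\end{proof}

This is not a consequence of Bourgain's theorem, since $Z_N(X)$ may fail the RNP. Indeed, Bourgain and Pisier~\cite{BP83} constructed a space $X_0$ with the RNP such that $X_0\widehat\otimes_\pi X_0$ contains $c_0$. The assignment $u\otimes w\mapsto\delta_{((u,0),(0,w))}$ embeds this tensor product isomorphically into $Z_2(X_0\oplus X_0)$.

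\section{A characterisation of the Radon--Nikod\'ym property}\label{sec:5}

In this section the word slice has its usual meaning. We need the following form of a result of Huff and Morris~\cite{HM76}, which we deduce from Lemma~\ref{lemma:osc}.

\begin{lemma}\label{lemma:hm}
Let $C\subset B_X$ be nonempty and let $F\subset X$ be a finite-dimensional subspace. If $\dist(x,F)<\delta$ for every $x$ in some slice of $C$, then $C$ has a slice of diameter at most $8\delta$.
\end{lemma}

\begin{proof}
Use the setting of Section~\ref{sec:2} with $E=X^*$, $S=C$, $\varphi=0$ and $\hat x(f)=\re f(x)$. Let $D_0$ be the given slice, so that $\Op(D_0)$ is nonempty and open. Choose $f_1,\dotsc,f_k\in B_{X^*}$ such that $\norm{u}\leq2\max_i|f_i(u)|$ for $u\in F$, and fix $e\in S_X$. The maps $v_i(x)=f_i(x)e$ are admissible, with $L_{v_i}f=f(e)f_i$. By Lemma~\ref{lemma:osc}, there is a slice $D\subset D_0$ on which each $f_i$ has oscillation less than $\delta$.

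Given $x,x'\in D$, take $u,u'\in F$ with $\norm{x-u}<\delta$ and $\norm{x'-u'}<\delta$. Then $|f_i(u-u')|<3\delta$ for all $i$. So $\norm{u-u'}\leq6\delta$ and $\norm{x-x'}\leq8\delta$.
\end{proof}

The renorming of the range used below is adapted from Bourgain's argument for operators~\cite{B77}.

\begin{proof}[Proof of Theorem~\ref{th:char}]
Theorem~\ref{th:sym} gives $(i)\Rightarrow(ii)$, and $(ii)\Rightarrow(iii)$ is trivial. Assume that $X$ fails the RNP. Since this property is separably determined, $X$ contains a separable bounded set $C_0$ which is not dentable, and we may suppose that $C_0\subset\frac12B_X$. Let $C$ be its closed absolutely convex hull. Every slice of $C$ contains a unimodular multiple of a slice of $C_0$. So there is $\delta>0$ such that all the slices of $C$ have diameter greater than $8\delta$.

Fix $f\in S_{X^*}$ with $m=\sup_C|f|>0$, and choose $\eta>0$ such that
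\[ \eta\leq m^N/4,\qquad 3(N+3)\eta<m^N\delta. \]
The set $B=\overline{C+\eta B_X}\subset B_X$ is the unit ball of an equivalent norm on $X$. Let $X_1$ be the resulting space. Take an increasing sequence $(F_n)$ of finite-dimensional subspaces whose union is dense in $Z=\overline{\spn}(C)$, and let $Y$ be the space $X$ with the norm
\[ |y|^2=\norm{y}^2+\sum_{n=1}^\infty2^{-n}\dist(y,F_n)^2. \]
Distances always refer to the original norm. Note that $\norm{y}\leq|y|\leq\sqrt2\norm{y}$. Define $A\in\Ls(^NX_1;Y)$ by
\[ A(x_1,\dotsc,x_N)=\sum_{i=1}^N\Big(\prod_{j\neq i}f(x_j)\Big)x_i. \]
Since $|A(x,\dotsc,x)|\geq N|f(x)|^N$ for $x\in C$, we have $\norm{A}\geq Nm^N$. We will show that no $A'\in\Ls(^NX_1;Y)$ with $\norm{A'-A}<\eta$ attains its norm.

Suppose that such a map $A'$ attains its norm at $u\in B^N$. Then $|A(u)|\geq\norm{A}-2\eta\geq Nm^N/2$, and so $\norm{A(u)}\geq Nm^N/3$. After permuting the entries of $u$, we may therefore assume that $c=\prod_{j\geq2}f(u_j)$ satisfies $|c|\geq m^N/3$. Consider the operator $T=A'(\cdot,u_2,\dotsc,u_N)$. There is $w\in X$ such that $A(x,u_2,\dotsc,u_N)=cx+f(x)w$ for all $x$, and hence
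\begin{equation}\label{eq:T}
\norm{Tx-cx-f(x)w}\leq\eta\qquad\text{for all } x\in B.
\end{equation}
As $\dist(u_i,Z)\leq\eta$ for every $i$, we have $\dist(Tu_1,Z)\leq(N+1)\eta$. Fix $n$ with $\dist(Tu_1,F_n)<(N+2)\eta$.

Take $y^*\in S_{Y^*}$ with $y^*(Tu_1)=|Tu_1|=\norm{A'}$, and put $\psi=\re y^*\circ T$. Then $\sup_B\psi=\psi(u_1)$. If $x_k\in B$ and $\psi(x_k)\to\sup_B\psi$, then $|Tx_k|\leq|Tu_1|$ and $|Tx_k+Tu_1|\to2|Tu_1|$, so
\[ 2|Tx_k|^2+2|Tu_1|^2-|Tx_k+Tu_1|^2\to0. \]
Every seminorm $q$ satisfies $2q(a)^2+2q(b)^2-q(a+b)^2\geq(q(a)-q(b))^2$. Applying this to each term in the definition of $|\cdot|$, we get $\dist(Tx_k,F_n)\to\dist(Tu_1,F_n)$. It follows that $\dist(Tx,F_n)<(N+2)\eta$ on some slice of $B$ determined by $\psi$. By~\eqref{eq:T}, the points of that slice satisfy
\[ \dist(x,F_n+\K w)\leq\frac{(N+3)\eta}{|c|}<\delta. \]
Finally, any slice of $B$ contains a set $D+b$, where $D$ is a slice of $C$ and $b\in\eta B_X$. Thus $\dist(x,F_n+\K w+\K b)<\delta$ on a slice of $C$. By Lemma~\ref{lemma:hm}, this contradicts the choice of $\delta$. Hence $(iii)$ fails.
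\end{proof}

\begin{thebibliography}{99}

\bibitem{A06} M.~D. Acosta, \emph{Denseness of norm attaining mappings}, RACSAM Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat., 100 (2006), pp.~9--30.

\bibitem{AAP96} M.~D. Acosta, F.~J. Aguirre and R.~Pay\'a, \emph{There is no bilinear Bishop--Phelps theorem}, Israel J. Math., 93 (1996), pp.~221--227.

\bibitem{AP93} M.~D. Acosta and R.~Pay\'a, \emph{Numerical radius attaining operators and the Radon--Nikod\'ym property}, Bull. London Math. Soc., 25 (1993), pp.~67--73.

\bibitem{AFW95} R.~M. Aron, C.~Finet and E.~Werner, \emph{Some remarks on norm-attaining $n$-linear forms}, in Function Spaces (Edwardsville, 1994), Lecture Notes in Pure and Appl. Math. 172, Dekker, New York, 1995, pp.~19--28.

\bibitem{B77} J.~Bourgain, \emph{On dentability and the Bishop--Phelps property}, Israel J. Math., 28 (1977), pp.~265--271.

\bibitem{BP83} J.~Bourgain and G.~Pisier, \emph{A construction of $\mathcal L_\infty$-spaces and related Banach spaces}, Bol. Soc. Brasil. Mat., 14 (1983), pp.~109--123.

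\bibitem{B83} R.~D. Bourgin, \emph{Geometric Aspects of Convex Sets with the Radon--Nikod\'ym Property}, Lecture Notes in Math. 993, Springer, Berlin, 1983.

\bibitem{CLM15} D.~Carando, S.~Lassalle and M.~Mazzitelli, \emph{A Lindenstrauss theorem for some classes of multilinear mappings}, J. Math. Anal. Appl., 427 (2015), pp.~248--262.

\bibitem{CR19} D.~Carando and J.~T. Rodr\'iguez, \emph{Symmetric multilinear forms on Hilbert spaces: where do they attain their norm?}, Linear Algebra Appl., 563 (2019), pp.~178--192.

\bibitem{CK96} Y.~S. Choi and S.~G. Kim, \emph{Norm or numerical radius attaining multilinear mappings and polynomials}, J. London Math. Soc. (2), 54 (1996), pp.~135--147.

\bibitem{F26} J.~Falc\'o, \emph{Density of polynomials whose Aron--Berner extensions attain their norms}, preprint, arXiv:2610.18117, 2026.

\bibitem{GR18} L.~Garc\'ia-Lirola and M.~Raja, \emph{Maps with the Radon--Nikod\'ym property}, Set-Valued Var. Anal., 26 (2018), pp.~77--93.

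\bibitem{H80} R.~Huff, \emph{On non-density of norm-attaining operators}, Rev. Roumaine Math. Pures Appl., 25 (1980), pp.~239--241.

\bibitem{HM76} R.~E. Huff and P.~D. Morris, \emph{Geometric characterizations of the Radon--Nikod\'ym property in Banach spaces}, Studia Math., 56 (1976), pp.~157--164.

\bibitem{L63} J.~Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math., 1 (1963), pp.~139--148.

\bibitem{S78} C.~Stegall, \emph{Optimization of functions on certain subsets of Banach spaces}, Math. Ann., 236 (1978), pp.~171--176.

\end{thebibliography}

\end{document}
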